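# A short spectral proof of the uniqueness theorem for Banach space valued graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunszenti-Kovács proved that a Banach space valued graphon satisfying a sequence of Carleman conditions is determined by its homomorphism densities, up to measure preserving maps. We give a short proof of the full theorem under a strictly weaker growth condition. Averaging over the unit spheres of the eigenspaces shows that two graphons with equal densities have eigenbases with equal mixed moments. The classical Carleman theorem then gives the eigenbases the same joint law, and both graphons are pull-backs of one graphon defined on that law.

## 1. The theorem

### Definitions

We follow [KK]. Let $\Phi$ be a real separable Banach space, let $\mathcal Z=\Phi^*$, and let $\Psi\subset\Phi$ be countable and dense.

A *graphon* on a probability space $(\Omega,\mathcal A,\pi)$ is a symmetric map $W:\Omega^2\to\mathcal Z$ such that:

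- for every $\varphi\in\Phi$, the function $W_\varphi=\langle\varphi,W\rangle$ is measurable for the completed product measure;
- $\|W\|_p:=\big\|\,\|W(\cdot,\cdot)\|_{\mathcal Z}\big\|_{L^p}$ is finite for all $1\le p<\infty$.

If $F$ is a finite simple graph with each edge $uv$ decorated by some $\psi_{uv}\in\Psi$, its *density* in $W$ is
$$t(F,W)=\int_{\Omega^{V(F)}}\prod_{uv\in E(F)}W_{\psi_{uv}}(x_u,x_v)\,dx .$$
The integral converges absolutely by Hölder's inequality. Two graphons have *equal densities* if these numbers agree for all such $F$.

Write $U^\eta(x,y)=U(\eta(x),\eta(y))$. Graphons $W$ on $\Omega$ and $W'$ on $\Omega'$ are *weakly isomorphic* if there are a graphon $U$ on a third space $S$ and measure preserving maps $\eta,\eta'$ from the completions of $\Omega,\Omega'$ to $S$ such that $W=U^\eta$ and $W'=U^{\eta'}$ almost everywhere. They are *isomorphic mod 0* if $W=(W')^\eta$ almost everywhere for a bijection $\eta$ between sets of full measure that is measure preserving in both directions.

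Points $x,\tilde x$ are *twins* if $W(x,y)=W(\tilde x,y)$ for almost every $y$. A graphon is *almost twin-free* if some set of full measure contains no two distinct twins. It is *Lebesguian* if its probability space is a Lebesgue space, that is, up to null sets, the completion of a Borel probability measure on a Polish space. It is *strong* if every $W_\varphi$ is $\mathcal A\otimes\mathcal A$-measurable.

### Previous results

Borgs, Chayes and Lovász [BCL] proved that bounded real graphons with equal densities are weakly isomorphic. Other proofs for bounded graphons use exchangeable arrays (Diaconis and Janson [DJ]), the cut distance and couplings (Bollobás and Riordan [BR]), or pure graphons (Janson [J]). Schrijver [Sc] gives a short proof of the intermediate statement that equal densities force cut distance zero.

For Banach space valued graphons the known result is the following.

**Theorem (Kunszenti-Kovács [KK]).** *Suppose that*
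$$\sum_{n\ge1}\|W\|_{2nk}^{-k}=\infty\qquad\text{for every integer }k\ge1. \tag{K}$$
*Then $W$ and $W'$ have equal densities if and only if they are weakly isomorphic. If both are strong, Lebesguian and almost twin-free, they have equal densities if and only if they are isomorphic mod 0.*

The proof in [KK], which extends the random anchor method of [BCL], is the only proof of this statement that I know.

### What is new

The main contribution is the proof in Section 2. It also gives a stronger theorem with no extra work. Put
$$r_\psi(x)=\|W_\psi(x,\cdot)\|_{L^2(\Omega)},$$
and use the convention $1/0=\infty$.

**Theorem 1.** *Let $W,W'$ be graphons on arbitrary probability spaces, and suppose that $W$ satisfies*
$$\sum_{n\ge1}\|r_\psi\|_{2n}^{-1}=\infty\qquad\text{for every }\psi\in\Psi. \tag{C}$$

*(a) $W$ and $W'$ have equal densities if and only if they are weakly isomorphic.*

*(b) If both are Lebesguian and almost twin-free, they have equal densities if and only if they are isomorphic mod 0.*

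For $p\ge2$, Jensen's inequality gives
$$\|r_\psi\|_p\le\|W_\psi\|_p\le\|\psi\|\,\|W\|_p<\infty. \tag{1}$$
So the case $k=1$ of (K) already implies (C), and Theorem 1 contains the theorem of [KK].

The containment is strict. Take the real graphon $W(x,y)=\log x\,\log y$ on $(0,1)$. Since $\|\log\|_p=\Gamma(p+1)^{1/p}\sim p/e$, we have $\|W\|_p\sim(p/e)^2$, and the series in (K) converges for every $k$. But $r_\psi(x)=\sqrt2\,|\psi|\,|\log x|$, so (C) holds.

### Classical results used

We use no result from graph limit theory. Besides basic measure theory and the Stone–Weierstrass and Banach–Alaoglu theorems, we need three facts.

**Spectral theorem.** A symmetric real kernel $H\in L^2(\Omega^2)$ defines a compact self-adjoint operator on $L^2(\Omega)$. Its nonzero spectral values are isolated eigenvalues of finite multiplicity. If $(f_i)$ consists of an orthonormal basis of each of the corresponding eigenspaces, with eigenvalues $\lambda_i$, then $\sum_i\lambda_i^2<\infty$ and $H(x,y)=\sum_i\lambda_if_i(x)f_i(y)$ in $L^2(\Omega^2)$.

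**Carleman's theorem in $\mathbb R^d$** (Nussbaum; see [dJ, Theorem 2.3]). Let $Y,Y'$ be random vectors in $\mathbb R^d$ whose mixed moments are all finite and equal. If $\sum_n\|Y_j\|_{2n}^{-1}=\infty$ for each coordinate $j$, then $Y$ and $Y'$ have the same law.

**Lusin–Souslin theorem** [Ke, 15.1 and 15.2]. An injective Borel map from a Borel subset of a Polish space into a Polish space has a Borel image and a Borel inverse. This is needed only for (b).

## 2. Proof of Theorem 1

Pulling back along a measure preserving map does not change densities. This proves both "if" statements.

From now on, assume that $W$ and $W'$ have equal densities. We may assume that both probability spaces are complete. Every object defined for $W$ has a primed counterpart for $W'$.

### 2.1 Eigenspaces

For $\psi\in\Psi$, let $T_\psi$ be the operator on real $L^2(\Omega)$ with kernel $W_\psi$. Let $w_{\psi,x}=W_\psi(x,\cdot)$. On the null set of $x$ for which this row is not in $L^2(\Omega)$, put $w_{\psi,x}=0$ and $r_\psi(x)=0$.

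A *colour* is a pair $c=(\psi,\lambda)$ with $\psi\in\Psi$ and $\lambda\in\mathbb R\setminus\{0\}$. Let $E_c=\ker(T_\psi-\lambda)$, a finite-dimensional and possibly zero space. Let $\Pi_c$ be the orthogonal projection onto it. We represent each $g\in E_c$ by the everywhere defined function
$$g(x)=\lambda^{-1}\langle w_{\psi,x},g\rangle,\qquad\text{so that}\qquad |g(x)|\le|\lambda|^{-1}\|g\|_2\,r_\psi(x). \tag{2}$$
By (1), such functions lie in every $L^p$ with $p<\infty$.

For an orthonormal basis $e_1,\dots,e_d$ of $E_c$, define
$$P_c(x,y)=\sum_{j=1}^d e_j(x)e_j(y)=\lambda^{-2}\langle w_{\psi,x},\Pi_c\,w_{\psi,y}\rangle . \tag{3}$$
The second equality follows from (2). It holds for all $x,y$, including $x=y$.

**Lemma 2.** *Let $G$ be a finite multigraph, with loops allowed, in which each edge $e$ has endpoints $u_e,v_e$ and a colour $c_e$. Then*
$$\int_{\Omega^{V(G)}}\prod_{e\in E(G)}P_{c_e}(x_{u_e},x_{v_e})\,dx \tag{4}$$
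*has the same value for $W$ and $W'$. In particular, $\dim E_c=\dim E'_c$ for every colour $c$.*

*Proof.* Fix a colour $c=(\psi,\lambda)$. The compact set
$$\Sigma=\{0\}\cup\operatorname{spec}T_\psi\cup\operatorname{spec}T'_\psi$$
can accumulate only at $0$. Hence $\lambda^{-2}\mathbf 1_{\{\lambda\}}$ is continuous on $\Sigma$. It vanishes at $0$, so it is a uniform limit on $\Sigma$ of polynomials $q_n$ with $q_n(0)=0$. Then $q_n(T_\psi)\to\lambda^{-2}\Pi_c$ and $q_n(T'_\psi)\to\lambda^{-2}\Pi'_c$ in operator norm.

Put $R_{c,n}(x,y)=\langle w_{\psi,x},q_n(T_\psi)w_{\psi,y}\rangle$. By (3), there are $\varepsilon_n\to0$ such that
$$|R_{c,n}(x,y)-P_c(x,y)|\le\varepsilon_n\,r_\psi(x)\,r_\psi(y)\qquad\text{for all }x,y.$$
By (1) and Hölder's inequality, (4) is therefore the limit of the integrals obtained by replacing every $P_c$ with $R_{c,n}$. The same holds for $W'$, with the same polynomials.

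Each $R_{c,n}(x,y)$ is a linear combination of the functions
$$\langle w_{\psi,x},T_\psi^{\ell}w_{\psi,y}\rangle=\int W_\psi(x,z_0)W_\psi(z_0,z_1)\cdots W_\psi(z_\ell,y)\,dz_0\cdots dz_\ell,\qquad \ell\ge1.$$
So each approximating integral is a linear combination of densities of graphs obtained from $G$ by subdividing every edge and every loop into at least three edges. These graphs are simple, and the coefficients are the same for $W$ and $W'$. The approximating integrals thus agree, and so do their limits.

If $G$ is a single loop of colour $c$, then (4) equals $\int P_c(x,x)\,dx=\dim E_c$. ∎

### 2.2 Matching the eigenfunctions

**Lemma 3.** *Suppose that $d=\dim E_c\ge1$, and let $\xi$ be uniformly distributed on the unit sphere of $E_c$. Then for all $y_1,\dots,y_n\in\Omega$, the expectation $\mathbb E[\xi(y_1)\cdots\xi(y_n)]$ is a polynomial in the numbers $P_c(y_j,y_k)$. The polynomial depends only on $d$ and $n$.*

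*Proof.* Write $\xi(y)=\theta\cdot e(y)$, where $e(y)=(e_1(y),\dots,e_d(y))$ and $\theta$ is uniform on the unit sphere of $\mathbb R^d$. For odd $n$ the expectation is $0$ by symmetry.

For even $n$, orthogonal invariance gives $\mathbb E(\theta\cdot a)^n=\gamma_{d,n}(a\cdot a)^{n/2}$ for all $a\in\mathbb R^d$, with a constant $\gamma_{d,n}$. Taking $a=\sum_j t_je(y_j)$ yields
$$\mathbb E\Big(\sum_j t_j\,\xi(y_j)\Big)^n=\gamma_{d,n}\Big(\sum_{j,k}t_jt_k\,P_c(y_j,y_k)\Big)^{n/2}.$$
Now compare the coefficients of $t_1\cdots t_n$. ∎

Choose an orthonormal basis of each nonzero $E_c$. List all these bases as one countable family $(f_i)_{i\in I}$, where $f_i$ belongs to the basis for the colour $c_i=(\psi_i,\lambda_i)$. Functions belonging to different $\psi$ need not be orthogonal, or even distinct. Let $A$ be the countable set of finitely supported maps $\alpha:I\to\{0,1,2,\dots\}$.

The next lemma is the main step.

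**Lemma 4.** *There are functions $f'_i\in E'_{c_i}$, $i\in I$, such that*
$$\int_\Omega\prod_i f_i^{\alpha(i)}\,d\pi=\int_{\Omega'}\prod_i (f'_i)^{\alpha(i)}\,d\pi'\qquad\text{for all }\alpha\in A. \tag{5}$$
*For each colour $c$, the $f'_i$ with $c_i=c$ form an orthonormal basis of $E'_c$.*

*Proof.* Let $X$ be the product over $i\in I$ of the unit spheres of the spaces $E_{c_i}$. It is a compact metrizable space. Give it the product of the uniform probability measures, so that every nonempty open set has positive measure. Define
$$M:X\to\mathbb R^A,\qquad M_\alpha(\xi)=\int_\Omega\prod_i\xi_i(x)^{\alpha(i)}\,dx .$$
Each $M_\alpha$ is a polynomial in the coordinates of finitely many $\xi_i$, so $M$ is continuous. Since $\dim E'_{c_i}=\dim E_{c_i}$, we can define $M':X'\to\mathbb R^A$ in the same way, with the same index set $I$.

We claim that $M$ and $M'$ have the same law. Let $\alpha_1,\dots,\alpha_m\in A$, with repetitions allowed. Fubini's theorem, justified by (2), and the independence of the $\xi_i$ give
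$$\mathbb E\prod_{j=1}^mM_{\alpha_j}(\xi)=\int_{\Omega^m}\prod_{i\in I}\mathbb E\Big[\prod_{j=1}^m\xi_i(x_j)^{\alpha_j(i)}\Big]\,dx_1\cdots dx_m .$$
All but finitely many factors equal $1$. By Lemma 3, the integrand is a polynomial in the functions $P_c(x_j,x_k)$. The dimensions agree, so the same polynomial arises for $W'$. By Lemma 2, each of its monomials has the same integral for $W$ and $W'$.

Thus the laws of $M$ and $M'$ give the same integral to every polynomial in finitely many coordinates. Both laws are carried by the compact set $M(X)\cup M'(X')$. By Stone–Weierstrass they are equal, as claimed.

Consequently the set $\{\xi\in X:M(\xi)\notin M'(X')\}$ has measure zero. It is open because $M'(X')$ is compact, so it is empty. In particular, for the point $f=(f_i)\in X$ there is $f'\in X'$ with $M(f)=M'(f')$. This is (5).

The moments of degree two in (5) show that the $f'_i$ with $c_i=c$ are orthonormal. There are $\dim E_c=\dim E'_c$ of them, so they form a basis. ∎

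### 2.3 Proof of (a)

Regard $f=(f_i)$ and $f'=(f'_i)$ as measurable maps from $\Omega$ and $\Omega'$ to the Polish space $S=\mathbb R^I$. (If $I$ is empty, $S$ is a point.) By (2),
$$\|f_i\|_{2n}\le|\lambda_i|^{-1}\|r_{\psi_i}\|_{2n},$$
so (C) shows that every $f_i$ satisfies Carleman's condition. By (5) and Carleman's theorem, $f$ and $f'$ have the same finite-dimensional distributions. They therefore have the same law $\mu$ on $S$. This is the only use of (C).

Fix $\psi\in\Psi$. The coordinate functions $s\mapsto s_i$ with $\psi_i=\psi$ are orthonormal in $L^2(\mu)$, and the corresponding $\lambda_i$ are square summable. Hence
$$V_\psi(s,t)=\sum_{i:\ \psi_i=\psi}\lambda_i\,s_i\,t_i$$
converges in $L^2(\mu\times\mu)$. Choose a symmetric Borel representative. Pulling back along $f$ or $f'$ is an $L^2$-isometry, so the spectral theorem gives
$$V_\psi^{\,f}=W_\psi\quad\text{and}\quad V_\psi^{\,f'}=W'_\psi\qquad\text{almost everywhere}. \tag{6}$$

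It remains to turn the Borel map $V=(V_\psi)_\psi:S^2\to\mathbb R^\Psi$ into a $\mathcal Z$-valued graphon. The map
$$J:\mathcal Z\to\mathbb R^\Psi,\qquad J(z)=(\langle\psi,z\rangle)_{\psi\in\Psi},$$
is injective and weak-* continuous. By Banach–Alaoglu, $J(\mathcal Z)$ is a countable union of compact sets, so it is Borel. Define
$$U(s,t)=\begin{cases}J^{-1}(V(s,t))&\text{if }V(s,t)\in J(\mathcal Z),\\ 0&\text{otherwise.}\end{cases}$$
Then $U$ is symmetric and $\langle\psi,U\rangle$ is Borel for each $\psi\in\Psi$. Since $\Psi$ is countable and dense, $\|U\|_{\mathcal Z}$ and all $\langle\varphi,U\rangle$ with $\varphi\in\Phi$ are Borel too.

By (6) and countability, $V^f=J\circ W$ and $V^{f'}=J\circ W'$ almost everywhere. Hence
$$U^f=W\quad\text{and}\quad U^{f'}=W'\qquad\text{almost everywhere}. \tag{7}$$
In particular $\|U\|_p=\|W\|_p<\infty$ for all finite $p$. So $U$ is a graphon on $(S,\mu)$, and (7) proves (a).

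### 2.4 Proof of (b)

By (7) and Fubini's theorem, almost every $x$ satisfies $W(x,y)=U(f(x),f(y))$ for almost every $y$. Two such points with the same image under $f$ are twins. Since $W$ is almost twin-free, $f$ is injective on a set of full measure.

As $W$ is Lebesguian, we may take $\Omega$ to be a Polish space with a completed Borel measure. Then $f$ agrees almost everywhere with a Borel map, so it is Borel and injective on some Borel set $\Omega_0$ of full measure. Choose $\Omega'_0$ in the same way for $f'$.

By the Lusin–Souslin theorem, $f|_{\Omega_0}$ and $f'|_{\Omega'_0}$ are Borel isomorphisms onto Borel subsets of $S$. They carry $\pi$ and $\pi'$ to $\mu$, so $B=f(\Omega_0)\cap f'(\Omega'_0)$ has $\mu$-measure $1$. Therefore
$$\eta=(f'|_{\Omega'_0})^{-1}\circ f:\ \Omega_0\cap f^{-1}(B)\longrightarrow\Omega'_0\cap (f')^{-1}(B)$$
is a bijection between sets of full measure, and it is measure preserving in both directions. Since $f'\circ\eta=f$, equation (7) gives $(W')^\eta=U^f=W$ almost everywhere. This proves (b) and completes the proof of Theorem 1. ∎

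## 3. Comparison with earlier proofs, and credit

**The proof in [KK].** That proof develops weak-* Radon–Nikodym derivatives, conditional expectations and push-forwards. It then reduces to twin-free Lebesguian graphons, proves that almost every infinite anchor sequence is regular, and couples two anchor sequences by an infinite induction. None of these steps is needed here. Eigenfunctions provide coordinates on any probability space, the spectral theorem says that the graphon is a function of those coordinates, and Lemma 4 matches the coordinates of $W$ and $W'$ in one step.

Both proofs use Carleman's theorem in $\mathbb R^d$. Some input from the classical moment problem is unavoidable, because the densities of $W(x,y)=g(x)g(y)$ are just products of moments of $g$. In [KK] the theorem is applied at every stage of the induction, to rooted densities of arbitrarily large graphs. This is why (K) involves every $k$. Here the random variables $M_\alpha$ are bounded even when $W$ is not, so Lemmas 2–4 do not use (C), and Carleman's theorem is applied only to the eigenfunctions.

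**Other routes.** One could instead show that the sampled arrays $(W(x_j,x_k))_{j<k}$ have the same law for both graphons. One would then quote the Hoover–Kallenberg equivalence theorem [Ka], as in [DJ], or Vershik's classification by matrix distributions [VH]. Those theorems contain the reconstruction of the graphon, which is proved in full above. The routes through the cut distance concern bounded graphons, and they need a further argument to pass from cut distance zero to measure preserving maps.

For bounded graphons the eigenfunctions are bounded, and Stone–Weierstrass can replace Carleman's theorem in Section 2.3. Section 2 thus also gives a direct proof of the theorem of [BCL].

**Borrowed ideas.** Removing multiple edges by subdivision and spectral theory comes from [BCL] and is also used in [KK]. Lemma 2 is a version of that device for spectral projections. Eigenfunctions are used to study graphons by Szegedy [Sz] and by Lovász and Szegedy [LS]. Lei [L] uses them as coordinates, and deduces uniqueness of their law up to orthogonal maps, for trace-class graphons, from Kallenberg's representation theory. Lemma 3 is the spherical form of the Isserlis–Wick formula. Lemma 4 adapts the classical principle that averages of polynomials separate the orbits of a compact group. The new step, to my knowledge, is to apply this averaging to the mixed moments of eigenfunctions and to derive graphon uniqueness from it.

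## References

[BCL] C. Borgs, J. Chayes and L. Lovász, *Moments of two-variable functions and the uniqueness of graph limits*, Geom. Funct. Anal. 19 (2010), 1597–1619.

[BR] B. Bollobás and O. Riordan, *Metrics for sparse graphs*, in Surveys in Combinatorics 2009, Cambridge University Press, 2009.

[DJ] P. Diaconis and S. Janson, *Graph limits and exchangeable random graphs*, Rend. Mat. Appl. 28 (2008), 33–61.

[dJ] M. de Jeu, *Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights*, Ann. Probab. 31 (2003); arXiv:math/0111019.

[J] S. Janson, *Graphons, cut norm and distance, couplings and rearrangements*, NYJM Monographs 4, 2013.

[Ka] O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KK] D. Kunszenti-Kovács, *Uniqueness of Banach space valued graphons*, arXiv:1504.01263.

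[L] J. Lei, *Network representation using graph root distributions*, arXiv:1802.09684.

[LS] L. Lovász and B. Szegedy, *The automorphism group of a graphon*, arXiv:1406.4958.

[Sc] A. Schrijver, *On the graphon space*, seminar notes, homepages.cwi.nl/~lex/files/one_a.pdf.

[Sz] B. Szegedy, *Limits of kernel operators and the spectral regularity lemma*, European J. Combin. 32 (2011), 1156–1167.

[VH] A. Vershik and U. Haböck, *On the classification problem of matrix distributions of measurable functions in several variables*, arXiv:1512.06760.
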